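\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Kee}{\mathbb{K}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Semitrivial deformations in closed form]{Semitrivial deformations in characteristic 2\\ in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a derivation of a Lie algebra over a perfect field of
characteristic 2. Bouarroudj, Lebedev, Leites and Shchepochkina proved
that the cocycle $[Dx,Dy]$ is trivial or semitrivial if $D$ is
nilpotent or $D^2$ is a scalar multiple of $D$. We write the deformed
bracket in a closed form that serves both cases, and verify it by adding
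up three instances of the Leibniz rule. The same formula works for every
derivation of a finite-dimensional Lie algebra; for such algebras, this
answers a question of the four authors.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Kee$ is a perfect field of characteristic $2$, and $\fg$ is
a Lie algebra over $\Kee$, not necessarily finite-dimensional. The
indeterminates $s$ and $t$ are related by $t=s^2$.

\subsection{Preparatory information}\label{prep}
Linear and bilinear maps on $\fg$ are extended to
$\fg[s]:=\fg\otimes\Kee[s]$ by $\Kee[s]$-linearity. Since $2=0$, the
square of a derivation is a derivation, and squaring is additive on
commuting operators.

A \textit{polynomial deformation} of $\fg$ is a $\Kee[t]$-bilinear Lie
bracket on $\fg[t]$ of the form
\[
[x,y]_t=[x,y]+t\,c_1(x,y)+\dots+t^m c_m(x,y),
\quad\text{where } c_j\colon\fg\times\fg\to\fg.
\]
Its \textit{linear part} $c_1$ is a $2$-cocycle, by the Jacobi identity
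modulo $t^2$. Substituting $\lambda\in\Kee$ for $t$, we get a Lie algebra
$\fg_\lambda$, called a \textit{deform} of $\fg$. By a
\textit{$\sqrt t$-trivialization} of the deformation we mean a polynomial
$F\in\End(\fg)[s]$ such that
\begin{equation}\label{triv}
F(0)=1\quad\text{and}\quad F[x,y]_t=[Fx,Fy]
\quad\text{for all }x,y\in\fg.
\end{equation}
Its value $F(\sqrt\lambda)$ is a homomorphism $\fg_\lambda\to\fg$, so
$\fg_\lambda\simeq\fg$ whenever this value is invertible.

A cocycle is \textit{trivial} if it is a coboundary. Following
\cite{BLLS}, a nontrivial cocycle is \textit{semitrivial} if it is the
linear part of a deformation whose deforms are nevertheless isomorphic to
$\fg$. Finitely many values of the parameter may have to be left out, as
already happens in \cite{BLLS}; see Remark~\ref{exc}. We keep track of
these values.

\subsection{Overview of the situation}
Semitrivial cocycles obstruct the use of $H^2(\fg;\fg)$ in the search for
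new simple Lie algebras; see \cite{BLW,BGL}. We are concerned with the
cocycles
\[
c_D(x,y):=[Dx,Dy],\quad\text{where $D$ is a derivation of $\fg$}.
\]

\subsubsection{Two classes of derivations were known to work}
The theorem of \cite[\S2.3]{BLLS} says that $c_D$ is trivial or
semitrivial if $D^2\in\Kee D$ or if $D$ is nilpotent. The
$\sqrt t$-trivializations found there are
\begin{equation}\label{oldF}
1+sD\qquad\text{and}\qquad 1+\sum_{k\geq0}(sD)^{2^k},
\end{equation}
respectively. The first is checked at once. For the second, every $c_j$
is written out as a sum, and the coefficients of $s^n$ in \eqref{triv}
are compared in five cases, according to the binary expansion of $n$.
The authors ask what happens for other derivations.

\subsubsection{The formal version is classical}
For associative algebras in characteristic $p$, Gerstenhaber \cite{Ge}
integrated the analog of $c_D$ to a formal deformation. Gerstenhaber and
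Schack \cite[pp.~59--60]{GS} used the Artin--Hasse series $E_p$ to get a
deformation that becomes trivial when $t$ is replaced with $t^p$; we
follow the account of these works in \cite{M2}. The underlying fact,
which can be proved by logarithmic differentiation, is that modulo $p$
all terms of $E_p(X)E_p(Y)/E_p(X+Y)$ have degree divisible by $p$.
Mattarei \cite{M1} applied it to nonassociative algebras by evaluating
at $X=D\otimes1$ and $Y=1\otimes D$. This gives another proof of the
nilpotent case above. For other $D$, it gives a power series in $s$
rather than a polynomial.

\subsubsection{Similar operators occur in toral switching}\label{toral}
The toral switching of Winter, Block--Wilson and Premet (see
\cite[\S1.5]{St}), and its extension to gradings by Avitabile and
Mattarei \cite{AM1,AM2}, rely on a $p$-polynomial $g$ such that
$g(D)^p-g(D)=D^{p^r}$. Our equation \eqref{AS} is of this
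Artin--Schreier type. The second operator in \eqref{oldF} is the value at
$sD$ of the series $S$ of \cite[\S3]{M1} and \cite[\S3]{AM2} for $p=2$.
The counterpart of \eqref{triv} in \cite{AM1} is a congruence for
Laguerre polynomials; it has denominators and is also proved by
differentiation.

\subsection{Main results}
(1) A \textbf{short proof} of the theorem of \cite{BLLS}, for both classes
of derivations at once (Lemma~\ref{key} and Theorem~\ref{main}). We keep
from \cite{BLLS} the operators \eqref{oldF} and the idea of deducing the
Jacobi identity from \eqref{triv}. What we add is the formula
\eqref{bracket} for the deformed bracket, which we have not met in the
literature. It is visibly a polynomial in $t$, so there is no need to
compare coefficients, to divide, or to differentiate. None of the results
quoted above is used.

(2) An extension of the theorem to \textbf{every} derivation annihilated
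by a nonzero polynomial, in particular, to every derivation of a
finite-dimensional Lie algebra (Theorem~\ref{alg}). The proof in
\S\ref{Sshort} does not depend on this extension.

\subsection{Open problems}
\textbf{1.} Find an analog of formula \eqref{bracket} in characteristic
$p>2$.

\textbf{2.} Corollary~\ref{conv} deals only with deformations that have a
$\sqrt t$-trivialization. The problem, raised in \cite{BLLS}, of
describing all semitrivial deformations is not solved here.

\section{The deformed bracket has a closed form}\label{Sshort}

Let $D$ be a derivation of $\fg$. All operators below belong to the
commutative subring $R:=\Kee[D][s]$ of $\End(\fg)[s]$.

\begin{Lemma}\label{key}
Let $G\in s+s^2R$ and $f\in\Kee[s]$ be such that $E:=DG$ is a derivation
of $\fg[s]$ and
\begin{equation}\label{AS}
E+E^2=fD.
\end{equation}
Set $F:=1+E$ and $Q:=DG^2$. Then
\begin{equation}\label{bracket}
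[x,y]_t:=[x,y]+[DQx,y]+Q[Dx,y]
\end{equation}
is a polynomial deformation of $\fg$ with linear part $c_D$, and $F$ is a
$\sqrt t$-trivialization of it. The operator $F(a)$, where $a\in\Kee$, is
invertible if $a=0$ or $f(a)\neq0$.
\end{Lemma}

\begin{proof}
Equation \eqref{AS} says that $FE=fD$. Multiplying it by $E$ and by $G$,
we get $FE^2=fED$ and $FQ=fE$. The Leibniz rule for $E$ now gives
\begin{alignat*}{2}
F[x,y]&=[Fx,Fy]&&+[Ex,Ey],\\
F[E^2x,y]&=f[EDx,y]&&+[E^2x,Ey],\\
FQ[Dx,y]&=f[EDx,y]&&+[fDx,Ey].
\end{alignat*}
Add these three equalities. The two terms $f[EDx,y]$ cancel, and the last
column sums to zero by \eqref{AS}. Since $E^2=DQ$, what remains is
$F[x,y]_t=[Fx,Fy]$.

As $F(0)=1$, the map $F$ is injective on $\fg[s]$. It thus embeds
$\fg[s]$ with the bracket \eqref{bracket} into a Lie algebra, so this
bracket is alternating and satisfies the Jacobi identity.

Squaring is additive in $R$, so $G^2$ is a polynomial in $t=s^2$, and
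$Q\equiv tD\pmod{t^2}$. Hence \eqref{bracket} is a polynomial in $t$ with
constant term $[x,y]$ and linear part
\[
[D^2x,y]+D[Dx,y]=[Dx,Dy].
\]

Finally, $F\cdot(f+Q)=fF+fE=f$, so $F(a)$ is invertible if $f(a)\neq0$.
\end{proof}

\begin{Theorem}[{\cite[\S2.3]{BLLS}}]\label{main}
Suppose that the derivation $D$ is of one of the following types:

\textup{1.} $D^2=\alpha D$, where $\alpha\in\Kee$;

\textup{2.} $D$ is nilpotent.

\noindent Then $c_D$ is trivial or semitrivial. More precisely, $c_D$ is
the linear part of a polynomial deformation with a
$\sqrt t$-trivialization $F$, and $F(\sqrt\lambda)\colon\fg_\lambda\to\fg$
is an isomorphism for all $\lambda\in\Kee$ with $\alpha^2\lambda\neq1$ in
case~\textup{1}, and for all $\lambda\in\Kee$ in case~\textup{2}.
\end{Theorem}

\begin{proof}
We apply Lemma~\ref{key}.

1. Take $G=s$. Then $E=sD$, and \eqref{AS} holds with $f=s(1+\alpha s)$.

2. Take $G=\sum_{k\geq0}s^{2^k}D^{2^k-1}$, a finite sum. Then
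$E=\sum_{k\geq0}(sD)^{2^k}$ is a sum of derivations, and
$E^2=\sum_{k\geq1}(sD)^{2^k}$. So \eqref{AS} holds with $f=s$.
\end{proof}

\begin{Remark}\label{exc}
Our operators $F$ are those in \eqref{oldF}, and $F$ determines the
bracket by \eqref{triv}. So the deformations are those of \cite{BLLS},
and the value excluded in case~1 is the one excluded there. The family
can really degenerate at this value. Let $\fg$ be the simple Lie algebra
with basis $u,v,h$ and relations $[h,u]=u$, $[h,v]=v$, $[u,v]=h$. For
$D=\ad_h$, we have $D^2=D$, and the only relation that changes is
$[u,v]_t=(1+t)h$. The deform $\fg_1$ is solvable.
\end{Remark}

\section{Every algebraic derivation gives a trivial or semitrivial cocycle}

An operator $D$ is \textit{algebraic} if $\dim\Kee[D]<\infty$. This holds
for both types in Theorem~\ref{main}, and for every $D$ if
$\dim\fg<\infty$. We solve \eqref{AS} for such $D$ by a recursion close to
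the one used in toral switching, cf.\ subsec.~\ref{toral} and
\cite[Remark~5.3]{AM1}. There, the parameter has to be a root of a certain
polynomial; here, the factor $f$ allows $s$ to remain free.

\begin{Theorem}\label{alg}
Let $D$ be an algebraic derivation of $\fg$. Then $c_D$ is the linear part
of a polynomial deformation with a $\sqrt t$-trivialization $F$, and
$F(\sqrt\lambda)\colon\fg_\lambda\to\fg$ is an isomorphism for all but
finitely many $\lambda\in\Kee$. In particular, $c_D$ is trivial or
semitrivial.
\end{Theorem}

\begin{proof}
The operators $D,D^2,D^4,\dots$ are linearly dependent. Since $\Kee$ is
perfect, a relation among them can be written as
\begin{equation}\label{rel}
\sum_{0\leq i\leq n}(b_iD)^{2^{n-i}}=0,
\quad\text{where $n\geq1$, $b_i\in\Kee$, and $b_0=1$}.
\end{equation}
Set $E_0:=D$ and $E_i:=E_{i-1}^2+b_iD$ for $1\leq i\leq n$. Each $E_i$ is
a derivation lying in $D\,\Kee[D]$, and \eqref{rel} says that $E_n=0$.
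Hence $E:=\sum_{0\leq i<n}s^{2^i}E_i$ is a derivation of the form $DG$
with $G\in s+s^2R$, and
\[
E+E^2=sE_0+\sum_{1\leq i\leq n}s^{2^i}(E_i+E_{i-1}^2)=fD,
\quad\text{where } f:=\sum_{0\leq i\leq n}b_is^{2^i}.
\]
So Lemma~\ref{key} applies. Since $b_0=1$, the polynomial $f$ is nonzero;
it has at most $2^n-1$ nonzero roots.
\end{proof}

\begin{Example}
If $D^4=D$, we can take $E=sD+s^2D^2$ and $f=s+s^4$. Then $Q=tD+t^2D^3$,
and \eqref{bracket} becomes
\[
[x,y]+t[Dx,Dy]+t^2\bigl([D^3x,Dy]+[D^2x,D^2y]+[Dx,D^3y]\bigr).
\]
Here, $\fg_\lambda\simeq\fg$ whenever $\lambda^3\neq1$.
\end{Example}

In finite dimension, Theorem~\ref{alg} shows that a necessary condition
found in \cite[\S2.3]{BLLS} is also sufficient.

\begin{Corollary}\label{conv}
Let $\dim\fg<\infty$. A class in $H^2(\fg;\fg)$ contains the linear part
of a polynomial deformation with a $\sqrt t$-trivialization if and only if
it contains $c_D$ for some derivation $D$ of $\fg$.
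\end{Corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{alg}. For necessity, we repeat the
argument of \cite{BLLS}. Write $F=1+sD+s^2A+\dotsb$. The coefficient of
$s$ in \eqref{triv} shows that $D$ is a derivation, and that of $s^2$
gives
\[
c_1(x,y)+c_D(x,y)=A[x,y]+[Ax,y]+[x,Ay].
\]
The right-hand side is the coboundary of $A$.
\end{proof}

\end{document}
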